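# The stable chain–antichain principle is not reducible to finitely many ω-ordered instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes showed that the stable chain–antichain principle SCAC is not strongly computably reducible to its restriction to stable ω-ordered posets. We show that the reduction still fails if the ω-ordered posets need not be stable, if any finite number of them may be used in parallel, and if the backward reduction may be hyperarithmetic. We show that several further relaxations do give a reduction. We also strengthen Hughes's separations for Weihrauch and computable reducibility.

## 1. Introduction

Posets have domain ω unless stated otherwise. The symbol < denotes the usual order on ω, while *below*, *above* and *successor* refer to the strict order of a poset. A *solution* of a poset is an infinite chain or an infinite antichain.

An element is *small*, *large* or *isolated* if it is respectively below, above or incomparable with almost all elements. A poset is:

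- *weakly stable* if every element is small, large or isolated;
- *stable* if every element is small or isolated (*small type*), or every element is large or isolated (*large type*);
- *ω-ordered* if x < y whenever x is below y.

CAC is the problem of finding a solution of a poset. Its restrictions to weakly stable, stable, ω-ordered, and stable ω-ordered posets are WSCAC, SCAC, ω-CAC and ω-SCAC.

Recall that P ≤_c Q if every P-instance G computes a Q-instance such that, for each solution H of the latter, G ⊕ H computes a solution of G. Strong computable reducibility ≤_sc requires H alone to compute the solution. Weihrauch reducibility ≤_W is the uniform version of ≤_c.

### Previous results

Hughes [6] proved that CAC and ω-CAC are equivalent over RCA₀ and that SCAC ≡_c ω-SCAC. He also proved the separations

$$\mathsf{SCAC}\not\le_{sc}\omega\text{-}\mathsf{SCAC},\qquad \mathsf{SCAC}\not\le_{W}\omega\text{-}\mathsf{SCAC},\qquad \mathsf{CAC}\not\le_{c}\omega\text{-}\mathsf{CAC}.$$

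The first is his main theorem. Earlier, Astor, Dzhafarov, Solomon and Suggs [1] proved WSCAC ≰_c SCAC. To my knowledge, these are the best known separations of this kind. Stability is a substantial restriction on the right-hand side, since SCAC does not imply CAC even over ω-models (Hirschfeldt and Shore [5]).

### New results

**Theorem A.** There are a stable poset G and sets H₀, H₁, … such that:

1. every G-computable ω-ordered poset, stable or not, has some H_j as a solution;
2. no solution of G is Σ¹₁ or Π¹₁ relative to finitely many of the H_j.

In particular, SCAC ≰_sc (ω-CAC)^k for every k, where the power denotes the parallel product. The single instance G works for all k, even against hyperarithmetic backward reductions.

**Theorem B.** SCAC ≰_W ω-CAC, but SCAC ≤_W ω-SCAC × ω-CAC. Thus a Weihrauch reduction needs exactly two parallel uses of ω-CAC.

**Theorem C.** WSCAC ≰_c ω-CAC.

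Theorems A, B and C strengthen Hughes's three separations, in order. Since SCAC ≤_c ω-CAC, Theorem C also implies the separation from [1]. We do not claim that our counterexamples are computable.

### Limits to further improvement

**Proposition 1.1.** Let G be a stable poset.

(a) (Hughes) G computes a stable ω-ordered poset such that G ⊕ H computes a solution of G for each of its solutions H.

(b) G computes a sequence of stable ω-ordered posets such that every sequence of solutions computes a solution of G.

(c) G′ computes an ω-ordered poset all of whose solutions are solutions of G.

(d) G computes a stable ω-ordered poset on an infinite *subset* of ω, each of whose solutions computes a solution of G.

*Proof.* By duality, assume G has small type. Let μ(x) be the least n > x such that x has the same G-relation to all y ≥ n. Let G₊ put x below y iff x < y and x <_G y. This poset is stable and ω-ordered.

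A G₊-chain is a G-chain. An infinite G₊-antichain consists of G-isolated elements. It can therefore be thinned to a G-antichain using either G or any function majorizing μ. This proves (a).

For (b), use G₊ together with posets R_x for x ∈ ω. In R_x, put y below z iff x < y < z and x has the same G-relation to all elements of [y,z]. Then R_x is a finite disjoint union of chains, of which only [μ(x),∞) is infinite. So each of its solutions has minimum at least μ(x).

For (c), put x below y iff μ(x) ≤ y and x, y are both small or both isolated in G. This poset has no infinite antichain, and its infinite chains solve G.

For (d), transport G₊ along an increasing map sending n to a code for G↾n. Every solution then computes both G and a solution of G₊. ∎

Part (d) shows that the domain convention matters for ≤_sc. The definitions in [6] allow arbitrary domains, but its main theorem must be read with domain ω, the convention of [1]. See [4] for the analogous phenomenon for linear orders. For ≤_W and ≤_c the convention is immaterial, since one can pull back along the increasing enumeration of the domain.

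### Method

Sections 2–5 prove Theorem A. We force with labelled finite posets, as in [1, 6]. The tree-labelling method of [2, 3, 6] is replaced by a lemma that locates the output of a backward reduction near elements of its oracle. The main work, in Section 4, is to construct homogeneous sets for finitely many ω-ordered posets whose nearby elements cannot lie together in a solution of G.

The only non-elementary result we use is the following.

**Silver's theorem [9].** If X ⊆ ω is infinite and 𝒜 ⊆ [X]^ω is analytic or coanalytic, then there is an infinite Y ⊆ X such that [Y]^ω is contained in or disjoint from 𝒜.

## 2. Reservoirs and localization

A *reservoir* is an infinite set X together with finite *blocks* I_X(x) ∋ x for x ∈ X, such that max I_X(x) < min I_X(y) whenever x < y. Write Y ≤ X if Y ⊆ X and I_Y(y) ⊇ I_X(y) for all y ∈ Y. Thus blocks may grow as the set shrinks. A *tail* is obtained by deleting a finite initial segment and keeping the remaining blocks.

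**Lemma 2.1.** Let X be a reservoir and let Ψ: [X]^ω → 𝒫(ω). Suppose the relation w ∈ Ψ(K) is analytic or coanalytic. Then there are Y ≤ X and sets W_F, for finite F ⊆ Y, such that:

(a) Ψ(K) is finite for all K ∈ [Y]^ω, or infinite for all such K.

(b) If w ∈ W_F, there is a tail T of Y such that w ∈ Ψ(F ∪ K) for all K ∈ [T]^ω.

(c) If K ∈ [Y]^ω, z ∈ Y and w ∈ I_Y(z), then w ∈ Ψ(K) iff w ∈ W_{K∩[0,z]}.

(d) If K ∈ [Y]^ω and W_F is finite for every finite initial segment F of K, then all but finitely many elements of Ψ(K) lie in ⋃_{z∈K} I_Y(z).

*Proof.* Apply Silver's theorem to arrange (a). Next apply it successively to the countably many sets {K : w ∈ Ψ(F ∪ K)}, and take an infinite pseudo-intersection X* inside the set obtained for (a).

For each finite F ⊆ X* and each w, there is now a number h(F,w) such that the truth value of w ∈ Ψ(F ∪ K) is constant over K ∈ [X*]^ω with min K ≥ h(F,w). Let W_F be the set of w for which this value is true.

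Choose numbers m_n and x_n ∈ X* recursively so that:

- m_n exceeds all elements of I_X(x_i) for i < n, and all elements of every finite W_F with F ⊆ {x_i : i < n};
- min I_X(x_n) ≥ m_n, and x_n ≥ h(F,w) for all F ⊆ {x_i : i < n} and w < m_n.

Let Y = {x_n : n ∈ ω} and I_Y(x_n) = [m_n, m_{n+1}). Then Y ≤ X and (b) holds. Item (c) for z = x_n follows from the choice of x_{n+1}.

For (d), suppose x_n ∉ K. Then F = K ∩ [0,x_n] is contained in {x_i : i < n}, so W_F ⊆ [0,m_n). By (c), Ψ(K) misses I_Y(x_n). The blocks cover [m₀,∞), so (d) follows. ∎

## 3. The forcing

### Labelled posets

A *finite poset* π has a finite initial segment of ω as its domain, which we also denote by π. We write ρ ⊇ π if ρ restricts to π. The downward closure of A in ρ is ↓_ρ A.

A *labelled poset* is a pair p = (π_p,d_p), where d_p is a down-set of the finite poset π_p. Let ρ ⊇ π_p. A set A ⊆ ρ∖π_p *follows* p if each of its elements is above every element of d_p and incomparable with every element of π_p∖d_p. We say ρ *respects* p if ρ∖π_p follows p.

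We use two transitive notions of extension:

- q ⊒ p means π_q ⊇ π_p and d_q ∩ π_p = d_p;
- q ≤ p means q ⊒ p and π_q respects p.

If q ⊒ p and A follows q, then A follows p. If ρ respects p, then (ρ,d_p) ≤ p.

A ≤-descending sequence of unbounded size determines a stable poset G of small type. Its small elements are those in the union of the down-sets.

A pair of distinct elements of π_p is *dead in p* if they are incomparable and both in d_p, or comparable and both outside d_p. No solution of G contains a pair that is dead in a member of the sequence. Indeed, an infinite antichain has no small element, and an infinite chain has no isolated element.

### Names for ω-ordered posets

Identify an ω-ordered poset with the function on pairs x < y that takes value 1 on comparable pairs and 0 on incomparable pairs. Let (Φ_j) list the Turing functionals. A computation Φ_j^π may query only the finite poset π.

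Call a partial function *correct up to n* if it defines an ω-ordered poset on [0,n]. We say:

- p *rejects* j if, for some n, there is no q ≤ p with Φ_j^{π_q} correct up to n;
- p *accepts* j if no q ≤ p rejects j;
- p *settles* j if it accepts or rejects j.

Acceptance and rejection are exclusive and are inherited under ≤. Every p has a ≤-extension settling j.

When working below a labelled poset that settles j, put Q_j^π = Φ_j^π if j is accepted, and let Q_j^π be constantly 0 if j is rejected. In either case:

**(T)** For every q below that labelled poset and every n, there is r ≤ q with Q_j^{π_r} correct up to n.

Values of Q_j^π persist when π is extended, regardless of how the extension is labelled.

### Conditions

A *promise* is a finite partial function γ: ω×ω → 2. A number y *obeys γ in π* if x < y and Q_j^π(x,y) = γ(j,x) for every (j,x) ∈ dom γ. Promises replace the limit behaviour that a non-stable poset lacks.

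A *triple* (p,X,γ) consists of a labelled poset, a reservoir and a promise, where p settles every j mentioned by γ. Write (p′,X′,γ′) ≤ (p,X,γ) if p′ ≤ p, X′ ≤ X and γ′ ⊇ γ.

Fix a triple. A *marking* is a pair (π,u), where π respects p and u is an up-set of π disjoint from π_p. A marking (π′,u′) *extends* (π,u) if π′ ⊇ π and u′ ∩ π = u.

A *witness* for (π,u) is a pair (ρ,y) such that:

- ρ ⊇ π respects p;
- y ∈ X obeys γ in ρ, and I_X(y) ⊆ ρ∖π;
- for each w ∈ I_X(y), the set of elements of π above w is exactly u.

A witness for an extension of a marking is also a witness for the marking itself.

The triple is *rich* if there is a marking all of whose extensions have witnesses. It is a *condition* if, for all p′ ≤ p and X′ ≤ X, there are p″ ≤ p′ and X″ ≤ X′ such that (p″,X″,γ) is rich. A condition remains a condition when p or X is strengthened.

**Lemma 3.1.** Every triple (p,X,∅) is a condition. Moreover, if (p,X,γ) is a condition, then:

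(a) For every (j,x), some condition (p′,X′,γ′) ≤ (p,X,γ) has dom γ′ = dom γ ∪ {(j,x)}.

(b) There are ρ respecting p and v ∈ X such that v obeys γ in ρ and I_X(v) ⊆ ρ∖π_p.

(c) If x < y, Q_j^{π_p}(x,y) = 1, and γ(j,x), γ(j,y) are defined, then γ(j,x) ≥ γ(j,y).

*Proof.* For the empty promise, every marking (π,u) has a witness. Choose y ∈ X whose block lies beyond π. Add the numbers from |π| to max I_X(y) as an antichain, above exactly d_p and below exactly u. This is a partial order because d_p is a down-set, u is an up-set, and every element of d_p is below every element of u. It respects p. So all triples with empty promise are rich, and hence are conditions.

(a) Assume (j,x) ∉ dom γ, and strengthen p to settle j. Let γ_i extend γ by the value i at (j,x). We first show that if q ≤ p and (q,Y,γ) is rich, then (q,Y,γ₀) or (q,Y,γ₁) is rich.

Take a marking showing richness for γ. If richness fails for γ₀, some extension (π,u) of this marking has no witness for γ₀. By extending further, we may assume x ∈ π. Every extension of (π,u) has a witness (ρ,y) for γ, and necessarily y > x. By (T), enlarge ρ, still respecting q, so that Q_j^ρ(x,y) ∈ {0,1}. The value cannot be 0. Thus (π,u) shows richness for γ₁.

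Now suppose (p,X,γ₀) is not a condition. Then there are p′ ≤ p and X′ ≤ X below which richness for γ₀ never holds. By the preceding paragraph, (p′,X′,γ₁) is a condition.

(b) Take any witness for a rich triple (p″,X″,γ) ≤ (p,X,γ).

(c) Take ρ and v from (b), and use (T) to make Q_j correct up to v. If γ(j,y) = 1, then Q_j(y,v) = 1. Transitivity gives γ(j,x) = Q_j(x,v) = 1. ∎

## 4. The main combinatorial argument

Let τ ∈ 2^k. A condition C = (p,X,γ) is *τ-ready* if p settles all j < k and there are infinite sets Z_j ⊆ X, for j < k, with the following property. For every n, there is a condition (p′,X′,γ′) ≤ C such that, for all j < k:

- **(R1)** every z ∈ Z_j ∩ [0,n] obeys γ in π_{p′} and has γ′(j,z) = τ(j);
- **(R2)** for z < z′ in Z_j ∩ [0,n], we have Q_j^{π_{p′}}(z,z′) = τ(j), and every pair in I_X(z) × I_X(z′) is dead in p′.

The conditions for different n need not be compatible. Readiness for τ implies readiness for each initial segment of τ.

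**Proposition 4.1.** For every k, every condition has an extension that is τ-ready for some τ ∈ 2^k.

The proof occupies this section. Increase k if necessary so that the given promise has domain contained in k×ω, and extend the condition to settle all j < k. Throughout this section, all promises have domain contained in k×ω.

### 4.1. A dichotomy

A *j-link* for a condition (p,X,γ) is a tuple (ρ,x,y) such that:

- ρ respects p;
- x < y belong to X and obey γ in ρ, and their blocks lie in ρ∖π_p;
- Q_j^ρ(x,y) = 1;
- no element of I_X(x) is below an element of I_X(y) in ρ.

A j-link for an extension of a condition is also a j-link for that condition. Hence finitely many extensions give a condition C = (p,X,γ) and a partition k = J₀ ∪ J₁ such that:

- for j ∈ J₀, C has no j-link;
- for j ∈ J₁, every condition extending C has a j-link.

Extend once more so that C is rich. We show that this C is τ-ready for some τ. From now on, write I = I_X.

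### 4.2. States and stacks

We need to compare several labellings of one finite poset, even when the poset does not respect their earlier stages.

A *state* is a triple s = ((π_s,d_s),X_s,γ_s) ≤ C. It need not be a condition. For states, write s′ ⊒ s if

$$(\pi_{s'},d_{s'})\sqsupseteq(\pi_s,d_s),\qquad X_{s'}\le X_s,\qquad \gamma_{s'}\supseteq\gamma_s.$$

A state s is *viable* if, for every state r ⊒ s with γ_r = γ_s, some state D ⊒ r is a condition.

If ρ ⊇ π_s respects p, and A ⊆ ρ satisfies (↓_ρ A) ∩ π_s ⊆ d_s, define

$$s[\rho,A]=\big((\rho,\ {\downarrow_\rho}(d_s\cup A)),\ X_s,\ \gamma_s\big),\qquad s[\rho]=s[\rho,\varnothing].$$

Then s[ρ,A] is a state, s[ρ,A] ⊒ s, and it is viable if s is.

**Lemma 4.2.**

(a) Every state with promise γ is viable.

(b) If s is viable, j < k and x ∈ ω, then some viable s′ ⊒ s has γ_{s′}(j,x) defined.

(c) If s is viable, x < y and Q_j^{π_s}(x,y) = 1, then γ_s(j,x) ≥ γ_s(j,y) whenever both are defined.

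*Proof.* Every state with promise γ is a condition, which gives (a). For (c), apply Lemma 3.1(c) to a condition D ⊒ s.

For (b), assume γ_s(j,x) is undefined. For a state r with promise γ_s, let r^i be r with the value i added at (j,x). If s⁰ is viable, we are done. Otherwise there is r ⊒ s with promise γ_s such that no state D ⊒ r⁰ is a condition.

We claim r¹ is viable. Let r′ ⊒ r have promise γ_s. Viability of s gives a condition D ⊒ r′. By Lemma 3.1(a), we may assume its promise is defined at (j,x). The value cannot be 0, so D ⊒ (r′)¹. ∎

A *stack* is a finite sequence of viable states on the same finite poset whose down-sets increase under inclusion. One stack *extends* another if it does so componentwise under ⊒.

Suppose s is a member of a stack and s′ ⊒ s is viable. We obtain an extension of the stack by replacing s with s′, each earlier member r with r[π_{s′}], and each later member r with r[π_{s′},d_{s′}]. Together with Lemma 4.2(b), this gives:

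**(D)** Every stack has an extension in which any prescribed finitely many promise values are defined in all members.

### 4.3. Changing a label without changing a promise

A *j-step* over a stack (t,f) consists of an extension (t′,f′) and a number z ∈ X such that:

- **(S1)** in π_{t′}, z obeys γ_t and I(z) follows (π_t,d_t);
- **(S2)** I(z) ⊆ d_{f′}∖d_{t′};
- **(S3)** γ_{t′}(j,z) and γ_{f′}(j,z) are defined and equal.

Think of t as a temporary labelling that guides the placement of new elements, and f as the labelling that will finally be used.

**Lemma 4.3.** Let j ∈ J₁ and let s be viable. There is a viable s* ⊒ s such that every stack (t,f) with t,f ⊒ s* has a j-step.

*Proof.* If s itself does not work, choose a stack (t₀,f₀) with t₀,f₀ ⊒ s and with no j-step. We show that s* = t₀ works.

Let (t,f) be a stack on π with t,f ⊒ t₀. Since d_f ∩ π_{t₀} = d_{t₀} ⊆ d_{f₀}, we may form g = f₀[π,d_f]. Then (t,f,g) is a stack. The choice of (t₀,f₀) has the following consequence.

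> **(∗)** Suppose (t′,f′,g′) extends (t,f,g). Suppose z ∈ X obeys γ_t, and I(z) follows (π,d_t) and is contained in d_{g′}. If r ∈ {t′,f′} and I(z) ∩ d_r = ∅, then γ_r(j,z) ≠ γ_{g′}(j,z) whenever both are defined.

Indeed, equality would make (r,g′) and z a j-step over (t₀,f₀).

By viability, there is a condition D ⊒ t extending C. Since j ∈ J₁, it has a j-link (ρ,x,y). Thus:

- ρ respects p, and Q_j^ρ(x,y) = 1;
- x and y obey γ_t;
- I(x) and I(y) follow (π,d_t);
- no element of I(x) is below an element of I(y).

In particular, the downward closure of either block meets π exactly in d_t. By Lemma 4.2(b), choose a viable

$$g_1\sqsupseteq g[\rho,\ I(x)\cup I(y)]$$

with γ_{g₁}(j,x) defined. Let ρ₁ be its poset.

*Case 1: γ_{g₁}(j,x) = 1.* Consider the stack

$$\big(t[\rho_1],\ f[\rho_1,I(y)],\ g_1\big).$$

The block I(x) misses the first two down-sets and lies in the third. The block I(y) misses the first and lies in the second. By (D), extend to (t′,f′,g′) with all promises defined at (j,x) and (j,y).

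By (∗), γ_{t′}(j,x) = γ_{f′}(j,x) = 0. By Lemma 4.2(c), γ_{t′}(j,y) = γ_{f′}(j,y) = 0. Hence (t′,f′) and y form a j-step.

*Case 2: γ_{g₁}(j,x) = 0.* Consider instead the stack

$$\big(t[\rho_1],\ f[\rho_1,I(x)],\ g_1\big).$$

The block I(x) misses the first down-set and lies in the other two. Extend to (t₂,f₂,g₂) with all promises defined at (j,x). By (∗), γ_{t₂}(j,x) = 1. It suffices to show γ_{f₂}(j,x) = 1, since then (t₂,f₂) and x form a j-step.

Apply Lemma 3.1(b) to a condition D′ ⊒ t₂ given by viability. We obtain ρ₃ ⊇ π_{t₂} respecting p, and v ∈ X, such that v obeys γ_{t₂} in ρ₃ and I(v) follows (π_{t₂},d_{t₂}). In particular, Q_j^{ρ₃}(x,v) = 1. In the stack

$$\big(t_2[\rho_3],\ f_2[\rho_3],\ g_2[\rho_3,I(v)]\big),$$

the block I(v) misses the second down-set and lies in the third. Extend to (t₄,f₄,g₄) with all promises defined at (j,v).

Since γ_{g₄}(j,x) = 0, Lemma 4.2(c) gives γ_{g₄}(j,v) = 0. By (∗), γ_{f₄}(j,v) = 1. Lemma 4.2(c) then gives γ_{f₄}(j,x) = 1. This value was already defined in f₂, so γ_{f₂}(j,x) = 1. ∎

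### 4.4. Proof of Proposition 4.1

Let (π₀,u₀) be a marking showing that C is rich. Start with the viable state ((π₀,d_p),X,γ), and apply Lemma 4.3 successively for each j ∈ J₁. The conclusion of that lemma is inherited under ⊒, so we obtain one state s* that works for all j ∈ J₁.

Starting from (s*,s*), build a sequence of stacks, each extending the previous one. Perform each of the following operations infinitely often. Write (t,f) for the current stack and π for its poset.

*Operation j, for j ∈ J₁.* Take a j-step and record its number z.

*Descending operation.* Let B be the union of u₀ and the blocks recorded by earlier descending operations. Let u be the upward closure of B in π. We maintain the invariants

$$B\cap d_f=\varnothing,\qquad u\cap\pi_0=u_0.$$

They hold initially. Extending the stack preserves them, because it does not change old labels or old order relations.

Thus (π,u) is a marking extending (π₀,u₀), and u ∩ d_f = ∅. Take a witness (ρ,y) for it, record y, and pass to (t[ρ],f[ρ]). The elements of π above any member of I(y) are exactly those of u. So I(y) misses ↓_ρ d_f, and both invariants persist when I(y) is added to B.

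This completes the construction. The recorded numbers increase, and all of them obey γ. We now define τ and the sets Z_j.

For j ∈ J₁, each number recorded by operation j has a value given by (S3). Choose a value τ(j) that occurs infinitely often, and let Z_j be the set of those numbers having this value.

Suppose z < z′ belong to Z_j. When z′ was chosen, we had γ_t(j,z) = τ(j) and I(z) ∩ d_t = ∅. By (S1), Q_j(z,z′) = τ(j), and every element of I(z) is incomparable with every element of I(z′). By (S2), both blocks lie in d_f from then on. So all pairs in I(z) × I(z′) are dead in the labelling f. Also γ_f(j,z) = τ(j), by (S3).

For j ∈ J₀, let τ(j) = 0 and let Z_j be the set recorded by the descending operations. If z < z′ belong to this set, then I(z′) lies entirely below I(z), and both blocks miss d_f. Again all pairs in I(z) × I(z′) are dead in f.

Given n, go to a stage at which all elements of ⋃_j Z_j ∩ [0,n] have been recorded. Viability gives a condition C′ = (p′,X′,γ′) ⊒ f with C′ ≤ C. Strengthen it so that, for every j < k, Q_j is correct up to n and γ′(j,z) is defined for all z ≤ n.

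We have verified (R1) and (R2) for j ∈ J₁. For j ∈ J₀, two points remain.

First, if z < z′ in Z_j ∩ [0,n] had Q_j(z,z′) = 1, then (π_{p′},z,z′) would be a j-link for C. So the value is 0.

Second, suppose z ∈ Z_j ∩ [0,n] had γ′(j,z) = 1. Lemma 3.1(b), applied to C′, gives ρ and v with Q_j^ρ(z,v) = 1 and I(v) following p′. Since I(z) ⊆ π_{p′}∖d_{p′}, the two blocks are entirely incomparable. Then (ρ,z,v) is a j-link for C, a contradiction. So γ′(j,z) = 0.

Hence C is τ-ready. ∎

## 5. Proof of Theorem A

We first arrange to choose the values τ(j) coherently. Say that τ ∈ 2^{<ω} *persists at C* if, for every m ≥ |τ|, every condition extending C has an extension that is σ-ready for some σ ∈ 2^m extending τ. Persistence is inherited by extensions of C. By Proposition 4.1, the empty string persists at every condition.

**Lemma 5.1.** If τ persists at C, then τ0 or τ1 persists at some extension of C.

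*Proof.* Suppose τ0 does not persist at C. Choose m > |τ| and C′ ≤ C such that no extension of C′ is ready for a string of length m extending τ0.

Let m′ > |τ|. Every condition below C′ has an extension that is σ-ready for some σ ⊇ τ of length max(m,m′). Readiness passes to initial segments, so σ must extend τ1, and that extension is also (σ↾m′)-ready. Thus τ1 persists at C′. ∎

List all Σ¹₁ and Π¹₁ formulas with one free number variable and finitely many set variables as θ_k(w,H₀,…,H_{k−1}), for k ≥ 1. Repetitions and unused variables are allowed.

We build a descending sequence of conditions, starting with one whose promise is empty. We also build a growing string τ and growing finite sets E_j for j < |τ|. At the current condition (p,X,γ), we maintain:

- τ persists;
- γ(j,x) = τ(j) for all x ∈ E_j;
- Q_j^{π_p}(x,x′) = τ(j) for all x < x′ in E_j;
- min X exceeds all elements of all the E_j.

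To *append* elements, pass to a τ-ready extension, with associated sets Z_j. Add any chosen finite subsets of the Z_j to the respective E_j. Then pass to a condition satisfying (R1) and (R2) for these elements, and replace its reservoir by a sufficiently late tail. This preserves all four requirements.

At stage k ≥ 1, elements will be appended in increasing order and cyclically to E₀,…,E_{k−1}. Each stage will consist of a positive whole number of such rounds.

**Stage k.** Extend the condition so that it settles k−1 and its finite poset has at least k elements. Use Lemma 5.1 to extend τ to length k, and set E_{k−1} = ∅.

Let X be the current reservoir. For K = {z₀ < z₁ < …} ∈ [X]^ω, use the present values of the E_j to define

$$H_j(K)=E_j\cup\{z_i:i\equiv j \pmod k\},\qquad \Psi(K)=\{w:\theta_k(w,H_0(K),\ldots,H_{k-1}(K))\}.$$

Apply Lemma 2.1 to Ψ, and replace the reservoir by the resulting Y.

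Let K* be the set of all elements that will be appended to E₀,…,E_{k−1} from now on, including at later stages. However the construction continues, K* ∈ [Y]^ω. By the convention on rounds, the final value of E_j is H_j(K*) for j < k. We ensure that Ψ(K*) is finite or contains a dead pair.

If Ψ is finite throughout [Y]^ω, append one round and end the stage.

Otherwise Ψ is infinite throughout [Y]^ω. Pass to a τ-ready extension, with sets Z_j. Choose Z = {z₀ < z₁ < …} with z_i ∈ Z_{i mod k}.

*Case 1: W_F is infinite for some finite initial segment F of Z.* Append F cyclically. Choose distinct w,w′ ∈ W_F beyond the current finite poset. Extend the current labelled poset by an antichain that follows it and contains w and w′, and put all the new elements into the down-set. The pair {w,w′} is now dead.

Shrink the reservoir into the tails given by Lemma 2.1(b) for w and w′. Then append further elements to finish a positive whole number of rounds. Lemma 2.1(b) guarantees w,w′ ∈ Ψ(K*).

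*Case 2: W_F is finite for every finite initial segment F of Z.* By Lemma 2.1(d), Ψ(Z) meets infinitely many blocks I_Y(z_i). Choose i < i′ congruent modulo k, together with

$$w\in\Psi(Z)\cap I_Y(z_i),\qquad w'\in\Psi(Z)\cap I_Y(z_{i'}).$$

Append an initial segment of Z that consists of whole rounds and includes z_{i′}. The blocks of the ready condition contain the corresponding blocks of Y, so (R2) makes {w,w′} dead. Since K* and Z agree up to z_{i′}, Lemma 2.1(c) gives w,w′ ∈ Ψ(K*).

This ends stage k.

Let G be the resulting stable poset, and let H_j be the union of the successive sets E_j. Each H_j is infinite.

If Φ_j^G is an ω-ordered poset, then no labelled poset in our sequence rejects j. Hence j is accepted, and Φ_j^G has constant value τ(j) on pairs from H_j. This proves (1).

By stage k, the set defined by θ_k(w,H₀,…,H_{k−1}) is finite or contains a dead pair. It is therefore not a solution of G. This proves (2). ∎

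## 6. Proof of Theorem B

The following lemma replaces stability in Theorems B and C. Its antichain half is essentially in [6, §2].

**Lemma 6.1.** Let Q ≤_T G be ω-ordered, with no G-computable solution. Then every infinite G-computable set Y contains both an infinite Q-chain and an infinite Q-antichain.

*Proof.* Work within Y. If there is no infinite antichain, then there are only finitely many maximal elements. Starting numerically beyond them and repeatedly searching for a successor gives a G-computable infinite chain, a contradiction.

Suppose there is no infinite chain. Then there is an infinite G-computable Y′ ⊆ Y in which every element has finitely many successors. To find it, start with Y. Whenever some element has infinitely many successors in the current set, pass to that set of successors. This process must stop, since otherwise it produces an infinite chain.

Every element also has finitely many predecessors, because Q is ω-ordered. So a greedy search in Y′ gives a G-computable infinite antichain, a contradiction. ∎

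**Lemma 6.2.** Every labelled poset p has two stable extensions G ⊇ π_p, neither having a G-computable solution, with the following properties. In the first, the elements of d_p are small and those of π_p∖d_p are isolated. In the second, the elements of d_p are isolated and those of π_p∖d_p are large.

We call any such G a *completion* of p, of the first or second kind.

*Proof.* For the first kind, build a descending sequence of unbounded size below p, treating each c.e. operator W_e in turn. Let q be the current labelled poset.

Suppose some ρ respecting q has two distinct elements of ρ∖π_q in W_e^ρ. Name them a and b so that b is not below a, and pass to (ρ, ↓_ρ(d_q ∪ {a})). Then W_e^G contains a small element and an isolated element, so it is not a solution. If there is no such ρ, then W_e^G is finite.

For the second kind, apply this construction to the dual of π_p with down-set π_p∖d_p, and dualize back. ∎

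### The non-reduction

The idea of switching between small and large type is Hughes's [6, §4.1].

Suppose Γ and Δ are the forward and backward functionals of a reduction SCAC ≤_W ω-CAC. If G is a completion, then Γ^G has no G-computable solution, so Lemma 6.1 applies to it.

Say that p *traps* a nonempty finite set F if:

- Γ^{π_p} shows that F is a chain;
- for some n > max F, the functional Δ, using only π_p and the length-n characteristic string of F, outputs 1 on some a ∈ d_p and some b ∈ π_p∖d_p.

Trapping is inherited by extensions of p.

*Claim 1. If p traps F and G is a completion of p of either kind, then max F has finitely many successors in Γ^G.*

Otherwise Lemma 6.1 gives an infinite chain H of successors of max F with min H ≥ n. Then F ∪ H solves Γ^G. But Δ^{G⊕(F∪H)} contains a and b, exactly one of which is isolated. This is impossible.

*Claim 2. For every p and N, some q ≤ p traps a set F with min F > N.*

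Take the completion G of the first kind constructed in Lemma 6.2. All its finite initial segments containing π_p respect p. By Lemma 6.1, Γ^G has an infinite chain H with min H > N. Choose distinct a,b ∈ Δ^{G⊕H} outside π_p, with b not below a. For a sufficiently long initial segment ρ of G, the labelled poset q = (ρ, ↓_ρ(d_p ∪ {a})) traps an initial segment of H. This proves Claim 2.

Now interleave Claim 2 with the construction in Lemma 6.2. We obtain p₀ ≥ p₁ ≥ … whose union G is a completion of each p_i, such that

$$M=\{\max F:\text{some }p_i\text{ traps }F\}$$

is infinite. By Claim 1, M contains an infinite Γ^G-antichain A. Choose distinct a,b ∈ Δ^{G⊕A}.

Choose n, and then p = p_i, large enough that:

- a,b ∈ π_p, and their computations use only π_p and A↾n;
- Γ^{π_p} shows that E = A ∩ [0,n) is an antichain;
- each element of E is the maximum of a set trapped by p.

The element a is isolated in exactly one kind of completion of p. Choose a completion G* in which a is isolated if and only if a and b are comparable. No solution of G* contains both a and b.

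By Claim 1, every element of E has finitely many successors in Γ^{G*}. By Lemma 6.1, that poset has an infinite antichain. The union of E with a sufficiently late tail of this antichain is a solution A* that agrees with A below n. Then Δ^{G*⊕A*} contains a and b, a contradiction.

### The reduction using two instances

Given a stable G, list the assertions "x is below every y ≥ n" and "x is above every y ≥ n", for all x < n. Let c(s) be S or L according as the first assertion not refuted by any y ≤ s has the first or the second form. If G has a small element, then c is eventually S. If G has a large element, then c is eventually L.

Define an ω-ordered poset R by putting x below y, for x < y, iff

$$c(x)=c(y)=S,\qquad\text{or}\qquad c(x)=c(y)=L\ \text{ and }\ y<_G x.$$

Ask for a solution H₀ of the stable ω-ordered poset G₊ from Proposition 1.1, and a solution H₁ of R. The first two elements of H₁ determine which of the following cases holds.

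- *H₁ is a chain of colour L.* Then it is a G-chain, and we output it.
- *H₁ is a chain of colour S.* Then G has no large element. We obtain a solution from H₀ as in Proposition 1.1(a).
- *H₁ is an antichain.* Delete its at most one element of colour S. Since L occurs infinitely often, G has no small element. No remaining element is large, since it would be R-below almost all the others. So all of them are isolated, and a greedy search gives a G-antichain.

This procedure is uniform, so SCAC ≤_W ω-SCAC × ω-CAC. ∎

## 7. Proof of Theorem C

We adapt the split-pair argument of Lerman, Solomon and Towsner [7]; see also Patey [8].

We first construct a weakly stable G with the following property, where B₀ is its set of isolated elements and B₁ = ω∖B₀.

> **(†)** If a G-c.e. relation R contains, for every N, a pair (a,b) with N < a < b, then R meets each of the four sets B_i × B_{i′}.

Use finite approximations (π,d,u), where d is a down-set, u is an up-set, and every element of d is strictly below every element of u. Extensions preserve the old labels. They place all new elements above d, below u, and incomparable with the rest of π. A descending sequence of unbounded size gives a weakly stable poset.

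Suppose ρ extends π in this way, and a,b ∈ ρ∖π are distinct. We may label any down-set of ρ∖π small and the rest of ρ∖π isolated. Alternatively, we may label any up-set of ρ∖π large and the rest isolated.

Consequently, every pattern of isolation on a and b is possible. This is clear when both or neither are to be isolated. To make only a isolated, make the downward closure of b in ρ∖π small if a is not below b. Otherwise make the upward closure of b in ρ∖π large. The remaining pattern is symmetric.

For each c.e. operator and each pattern, ask whether some such ρ enumerates a pair of distinct new elements. If so, label the pair with that pattern. If not, the hypothesis of (†) fails for that operator. This constructs G.

Every solution of G is contained in B₀ or in B₁. By (†), neither set has an infinite G-c.e. subset.

Let Q ≤_T G be ω-ordered. We find a solution H of Q such that G ⊕ H computes no solution of G. A G-computable solution would suffice, so assume there is none.

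Use Mathias conditions (E₀,E₁,Y), where:

- E₀ is a finite Q-antichain and E₁ is a finite Q-chain;
- Y is infinite, G-computable and numerically beyond both;
- every element of Y is incomparable with all of E₀ and above all of E₁.

Call a finite F ⊆ Y *0-valid* if it is an antichain and infinitely many elements of Y are incomparable with all of F. Call it *1-valid* if it is a chain and infinitely many elements of Y are above all of F. Any ℓ-valid set can be added to E_ℓ, after shrinking Y. By Lemma 6.1, nonempty valid sets of both kinds always exist. So we can make both limit sets H₀ and H₁ infinite.

For each (e₀,i₀,e₁,i₁), we meet the requirement

$$\text{for some }\ell<2,\quad W_{e_\ell}^{G\oplus H_\ell}\text{ is finite or is not contained in }B_{i_\ell}.$$

As usual, computations from a finite set may query that set only up to its maximum.

Suppose some extension of the current condition has, for some ℓ and N, no ℓ-valid F for which W_{e_ℓ}^{G⊕(E_ℓ∪F)} contains a number greater than N. Passing to that extension meets the requirement by finiteness.

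Otherwise, let R be the set of pairs (a,b) for which there are a nonempty finite chain F₁ ⊆ Y and a finite antichain F₀ ⊆ Y, all of whose elements are Q-above max F₁, with

$$a\in W_{e_1}^{G\oplus(E_1\cup F_1)},\qquad b\in W_{e_0}^{G\oplus(E_0\cup F_0)}.$$

This relation is G-c.e. Given N, take a nonempty 1-valid F₁ producing some a > N. In the extension obtained by adding F₁, take a 0-valid F₀ producing some b > a. So R satisfies the hypothesis of (†).

Choose (a,b) ∈ R with a ∉ B_{i₁} and b ∉ B_{i₀}, with witnesses F₁ and F₀. If max F₁ has infinitely many successors in Y, then F₁ is 1-valid. Otherwise, by transitivity, every element of F₀ has finitely many successors in Y, so F₀ is 0-valid. Adding the valid set meets the requirement.

When all requirements are met, there is an ℓ such that neither B₀ nor B₁ has an infinite subset c.e. in G ⊕ H_ℓ. Indeed, a counterexample for each ℓ would together violate a single requirement. This H_ℓ is the desired solution. ∎
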